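\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\baselineskip=16pt

\title[Circuits and coherent systems]{On circuits and coherent systems
of type $(n,d,n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhosle, Brambila-Paz and Newstead
on $\alpha$-stable coherent systems of type $(n,d,n+1)$ on a Petri curve,
with their optimal bound on $\alpha$. The stable systems turn out to be
the circuits, that is, the systems whose sections are minimally dependent
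over the function field. Both directions of this criterion follow from
one slope inequality for circuits of smaller rank. Beyond the existence
of the moduli spaces, the proof quotes only classical Brill-Noether
theory and the general criterion for smoothness.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a smooth connected projective curve $X$. A coherent system of type
$(n,d,k)$ consists of a vector bundle $E$ on $X$, of rank $n$ and degree
$d$, together with a $k$-dimensional space $V$ of its sections. Each real
number $\alpha>0$ determines a stability condition on these objects and a
moduli space $G(\alpha;n,d,k)$ \cite{kn,lep,rv}. When $k\ge n$, all
sufficiently large values of $\alpha$ give the same space, which is
written $G_L(n,d,k)$.

This paper concerns the case $k=n+1$ on a {\em Petri curve}. This means
that multiplication $H^0(\cL)\otimes H^0(\cL^*\otimes K)\to H^0(K)$ has
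zero kernel for all line bundles $\cL$, where $K$ is the canonical
bundle. We abbreviate the moduli spaces to $G(\alpha)$ and $G_L$; their
expected dimension is
$$\beta:=g-(n+1)(n-d+g),$$
where $g$ is the genus. Bradlow, Garc\'{\i}a-Prada, Mu\~noz and Newstead
\cite[Theorem 5.11]{bgmn} settled the non-emptiness, dimension and
irreducibility of $G_L$. Brambila-Paz \cite{bp} proved smoothness and
described $G(\alpha)$ for all $\alpha>0$ when $d\le g+n$. Building on
both papers, Bhosle, Brambila-Paz and Newstead \cite[Theorem 3.1]{bbn}
obtained the following result, in which $E'$ stands for the image of
$V\otimes\cO\to E$.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em Let $X$ be a Petri curve of genus
$g\ge2$, put
$$\alpha_l:=d(n-1)-n\left(n-1+g-\left[\frac gn\right]\right),$$
and let $\alpha>\max\{0,\alpha_l\}$. The following hold.
\begin{enumerate}
\item $G(\alpha)$ is non-empty precisely when $\beta\ge0$.
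\item $G(\alpha)=G_L$.
\item The points of $G(\alpha)$ are the generically generated systems
$(E,V)$ of type $(n,d,n+1)$ with $H^0(E'^*)=0$.
\item For $\beta>0$, $G(\alpha)$ is a smooth irreducible variety of
dimension $\beta$ whose general point is generated.
\item For $\beta=0$, $G(\alpha)$ consists of
$g!\prod_{i=0}^n\frac{i!}{(g-d+n+i)!}$ points, all of them generated.
\end{enumerate}}
\medskip

Our aim is a simpler proof of this theorem. In \cite{bbn} the two
implications in (3) need separate estimates. The first bounds the degree
of every quotient system, after its space of sections has been cut down
by a general position argument. The second splits off the trivial
summand of $E'$ and minimises a slope over the ranks of the two summands.
Smoothness and irreducibility are then quoted from \cite{bp} and
\cite{bgmn}. The later accounts known to us (\cite[section 6]{new},
\cite[section 3]{bbn2}, \cite[section 2]{bpn}) quote these results or use
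the same steps.

We work instead with {\em circuits}: systems of rank $r$ with $r+1$
sections such that every proper subspace of sections is independent over
the function field. The condition in (3) says exactly that $(E,V)$ is a
circuit. Any system with more sections than its rank contains a circuit,
and the bound on $\alpha$ ensures that circuits of rank less than $n$
have larger $\alpha$-slope than $(E,V)$. Applying these two facts to
$(E,V)$ gives one implication in (3), and applying them to one quotient
gives the other. General position, the splitting of $E'$ and the
minimisation are not needed. Non-emptiness then follows from the
existence of a linear series of least degree.

The name ``circuit'' is taken from matroid theory. The degree bound for
circuits is a close relative of a lemma of Paranjape and Ramanan
\cite[Lemma 3.9]{pr} on bundles in which no proper subbundle has more
sections than its rank; see also \cite[Lemma 4.8]{ln}. The contribution
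here is the use of circuits to decide $\alpha$-stability. For (4) and (5)
we retain three known ideas: Butler's dual span \cite{bu}, Brambila-Paz's
calculation of the kernel of the Petri map \cite[Lemma 4.2]{bp}, and the
parameter count of \cite[Theorem 5.11]{bgmn}, which we arrange by
elementary transformations as in \cite[section 4]{bbn}. These steps are
proved in full.

Section \ref{prelim} lists the standard results we need, and section
\ref{large} contains the proof. In section \ref{strat}, on which the
proof does not depend, we recover the stratification of $G_L$ given in
\cite[Theorem 4.2]{bbn}.

The ground field is $\mathbb C$. Unless we say otherwise, $X$ is a Petri
curve of genus $g\ge2$. All ranks are positive, and $[x]$ is the integer
part of $x$.

\section{Preliminaries}\label{prelim}

A coherent system $(E,V)$ is {\em generated} if $E'=E$, and
{\em generically generated} if $\rk E'=\rk E$. Its {\em $\alpha$-slope}
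is
$$\mu_\alpha(E,V):=\frac{\deg E+\alpha\dim V}{\rk E}.$$
A {\em subsystem} $(F,W)$ consists of a non-zero subbundle $F\subset E$
and a subspace $W\subset V\cap H^0(F)$. One calls $(E,V)$
{\em $\alpha$-stable} if every subsystem other than $(E,V)$ has smaller
$\alpha$-slope, and {\em $\alpha$-semistable} if none has larger
$\alpha$-slope.

If $F\ne E$ and $W=V\cap H^0(F)$, then $(E/F,V/W)$ is a coherent system.
The inverse image of a subsystem $(Q,U)$ of this quotient is a subsystem
of $(E,V)$. Its $\alpha$-slope is the mean of $\mu_\alpha(F,W)$ and
$\mu_\alpha(Q,U)$, weighted by the ranks.

The space $G(\alpha;n,d,k)$ is a coarse moduli space for $\alpha$-stable
systems, so a family of these with base $S$ induces a morphism
$S\to G(\alpha;n,d,k)$. Deformation theory gives the following criterion,
valid on any curve (\cite{he}, \cite[Proposition 3.10]{bgmn}).

\begin{proposition}\label{criterion}
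Let $(E,V)\in G(\alpha;n,d,k)$. If the Petri map
$$V\otimes H^0(E^*\otimes K)\longrightarrow H^0(E\otimes E^*\otimes K)$$
is injective, then $G(\alpha;n,d,k)$ is smooth at $(E,V)$, of dimension
$n^2(g-1)+1-k(k-d+n(g-1))$. For $k=n+1$ this number is $\beta$.
\end{proposition}

Systems of type $(1,e,r+1)$ are linear series. They form the classical
variety $G^r_e$, which carries a universal family. We use Brill-Noether
theory in the following form \cite[Chapters IV and V]{acgh}.

\begin{proposition}\label{bn}
Let $X$ be a Petri curve and $\rho(r,e):=g-(r+1)(r-e+g)$. Then $G^r_e$ is
non-empty if and only if $\rho(r,e)\ge0$, in which case it is smooth of
dimension $\rho(r,e)$. It is irreducible if $\rho(r,e)>0$, and has
exactly $g!\prod_{i=0}^r\frac{i!}{(g-e+r+i)!}$ points if $\rho(r,e)=0$.
\end{proposition}

Thus the least $e$ with $G^r_e\ne\emptyset$ is
$d_r:=r+g-\left[\frac g{r+1}\right]$. For $r\ge1$,
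\begin{equation}\label{dr}
1+\frac g{r+1}\le\frac{d_r}r\le1+\frac gr.
\end{equation}
In this notation,
\begin{equation}\label{dict}
\alpha_l=(n-1)d-nd_{n-1},\qquad \rho(n,d-t)=\beta-(n+1)t,
\end{equation}
and $\beta\ge0$ if and only if $d\ge d_n$.

Lastly, we recall the Hecke construction of Narasimhan and Ramanan
\cite{nr}.

\begin{lemma}\label{hecke}
Let $(F_s,V_s)_{s\in S}$ be a family of coherent systems of rank $n$, and
let $t\ge0$. The chains of bundles
$F_s=E_0\subset E_1\subset\dots\subset E_t$ with each $E_i/E_{i-1}$ of
length $1$ are parametrised by a smooth projective $S$-scheme $H_t(S)$
whose fibres are irreducible of dimension $nt$. The systems $(E_t,V_s)$
form a family over $H_t(S)$, and every bundle containing $F_s$ with
quotient of length $t$ occurs as some $E_t$.
\end{lemma}

\begin{proof}
To give $E_1$ is to give a point $x\in X$ and a line $\ell$ in the fibre
of $F_s$ at $x$, with $E_1^*=\ker(F_s^*\to\ell^*)$. So $H_1(S)$ is a
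$\mathbb P^{n-1}$-bundle over $X\times S$. On $X\times H_1(S)$, the
$\ell^*$ form a line bundle on the graph of $H_1(S)\to X$. This graph is
a Cartier divisor, flat over $H_1(S)$, so the kernels $E_1^*$ form a
vector bundle. Dualise, and repeat $t$ times. For the last assertion,
take a composition series of the quotient.
\end{proof}

\section{Circuits and the moduli space for large $\alpha$}\label{large}

Throughout this section $n$, $d$ and $\alpha$ are fixed as in the
following statement.

\begin{theorem}\label{main}
Let $X$ be a Petri curve and $\alpha>\max\{0,\alpha_l\}$. The following
hold.
\begin{enumerate}
\item $G(\alpha)$ is non-empty precisely when $\beta\ge0$.
\item $G(\alpha)=G_L$.
\item The points of $G(\alpha)$ are the generically generated systems
$(E,V)$ of type $(n,d,n+1)$ with $H^0(E'^*)=0$.
\item For $\beta>0$, $G(\alpha)$ is a smooth irreducible variety of
dimension $\beta$ whose general point is generated.
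\item For $\beta=0$, $G(\alpha)$ consists of
$g!\prod_{i=0}^n\frac{i!}{(g-d+n+i)!}$ points, all of them generated.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas about circuits and a proposition relating
them to stability.

\begin{definition}
Let $(E,V)$ be a coherent system. A subspace $W\subset V$ is
{\em independent} if the map of sheaves $W\otimes\cO\to E$ is injective,
and {\em dependent} otherwise. We call $(E,V)$ a {\em circuit} if
$\dim V=\rk E+1$ and every proper subspace of $V$ is independent.
\end{definition}

\begin{lemma}\label{exists}
If $\dim V>\rk E$, then some subsystem of $(E,V)$ is a circuit.
\end{lemma}

\begin{proof}
Since $V$ is dependent, it has a minimal dependent subspace $W$, and
$\dim W\ge2$. The hyperplanes of $W$ are independent and $W$ is not, so
the saturation $F$ of the image of $W\otimes\cO\to E$ has rank
$\dim W-1$. Hence $(F,W)$ is a circuit.
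\end{proof}

If $(E,V)$ is generically generated and $\dim V=\rk E+1$, then with
$\cL:=\det E'$ we have mutually dual exact sequences of bundles
\begin{gather}
0\longrightarrow\cL^*\longrightarrow V\otimes\cO\longrightarrow E'
\longrightarrow0,\label{ev}\\
0\longrightarrow E'^*\longrightarrow V^*\otimes\cO\longrightarrow\cL
\longrightarrow0.\label{dual}
\end{gather}

\begin{lemma}\label{circuit}
A system $(E,V)$ of type $(r,e,r+1)$ is a circuit if and only if it is
generically generated and $H^0(E'^*)=0$. In that case
$V^*\subset H^0(\cL)$ and $e\ge\deg E'\ge d_r$.
\end{lemma}

\begin{proof}
A circuit is generically generated by any hyperplane of $V$, so we may
assume that $(E,V)$ is generically generated. Let $0\ne\lambda\in V^*$.
By (\ref{ev}), the hyperplane $\ker\lambda$ is dependent if and only if
the induced map $\lambda:\cL^*\to\cO$ has a non-zero kernel. As $\cL^*$
is a line bundle, this happens if and only if that map is zero, which by
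(\ref{dual}) means that $\lambda\in H^0(E'^*)$. This proves the
equivalence. For a circuit, (\ref{dual}) therefore embeds $V^*$ in
$H^0(\cL)$, and so $\deg E'=\deg\cL\ge d_r$.
\end{proof}

\begin{proposition}\label{stable}
For a system $(E,V)$ of type $(n,d,n+1)$, it is equivalent to be
$\alpha$-stable, to be $\alpha$-semistable, and to be a circuit.
\end{proposition}

\begin{proof}
Write $\mu:=\mu_\alpha(E,V)$. We first show that
\begin{equation}\label{key}
\text{every circuit of rank $r<n$ has $\alpha$-slope greater than $\mu$.}
\end{equation}
By (\ref{dr}), $d_r/r$ is non-increasing in $r$. So, by Lemma
\ref{circuit}, the slope of such a circuit is at least
$$\alpha+\frac{d_r+\alpha}r\ \ge\ \alpha+\frac{d_{n-1}+\alpha}{n-1}
\ >\ \alpha+\frac{d+\alpha}n\ =\ \mu,$$
where the strict inequality is the condition $\alpha>\alpha_l$,
rearranged using (\ref{dict}).

Suppose that $(E,V)$ is $\alpha$-semistable. By Lemma \ref{exists} it
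contains a circuit. By (\ref{key}) this circuit has rank $n$, so it is
$(E,V)$ itself.

Suppose now that $(E,V)$ is a circuit but is not $\alpha$-stable. Among
the subsystems $(F,W)\ne(E,V)$ of slope at least $\mu$, choose one with
$\rk F$ maximal. Then $F\ne E$ because $\alpha>0$, and we may enlarge $W$
to $V\cap H^0(F)$. Since $V$ generically generates $E$, we have $W\ne V$.
Thus $W$ is independent, and $\dim W\le\rk F$. It follows that
$\dim V/W>\rk E/F$, so $(E/F,V/W)$ contains a circuit. By (\ref{key}),
the inverse image of this circuit is a subsystem of $(E,V)$ of slope
greater than $\mu$. It is therefore different from $(E,V)$, and its rank
exceeds $\rk F$. This contradicts the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{circuit} and Proposition \ref{stable} give (3). The condition
in (3) does not involve $\alpha$, which gives (2).

For the other parts, let $\Sigma_t\subset G(\alpha)$ be the set of points
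at which $E/E'$ has length $t$. By Lemma \ref{circuit}, it is empty
unless $0\le t\le d-d_n$. Let $B_e\subset G^n_e$ be the open set of
series without base points. For $(\cL,V^*)\in B_e$, define $E'$ by
(\ref{dual}). Then $H^0(E'^*)=0$, and (\ref{ev}) embeds $V$ in $H^0(E')$
because $H^0(\cL^*)=0$. By Lemma \ref{circuit}, the sequences (\ref{ev})
and (\ref{dual}) thus give a bijection between $B_e$ and the isomorphism
classes of generated circuits of rank $n$ and degree $e$. Applying the
construction to the universal series makes these circuits a family over
$B_e$.

Independence is a condition at the generic point of $X$, so a generically
generated system $(E,V)$ is a circuit if and only if $(E',V)$ is one.
Lemma \ref{hecke} and Proposition \ref{stable} therefore give morphisms
$$\phi_t:H_t(B_{d-t})\longrightarrow G(\alpha)$$
with image $\Sigma_t$, and $\phi_0:B_d\to\Sigma_0$ is bijective. In
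particular $\Sigma_t$ is constructible, and by Proposition \ref{bn} and
(\ref{dict}) it is either empty or satisfies
\begin{equation}\label{count}
\dim\Sigma_t\le\beta-(n+1)t+nt=\beta-t.
\end{equation}

(1) If $\beta<0$, then $d<d_n$ and every $\Sigma_t$ is empty. A series of
the least degree $d_n$ has no base point, so
$B_{d_n}=G^n_{d_n}\ne\emptyset$. If $\beta\ge0$, it follows that
$\Sigma_{d-d_n}\ne\emptyset$.

(4) Let $(E,V)\in G(\alpha)$. By (\ref{ev}), the kernel of its Petri map
is $H^0(E^*\otimes\cL^*\otimes K)$. Since $E^*\subset E'^*$, the sequence
(\ref{dual}) embeds this space in the kernel of
$$V^*\otimes H^0(\cL^*\otimes K)\longrightarrow H^0(K).$$
That kernel is zero, because $V^*\subset H^0(\cL)$ and $X$ is a Petri
curve. By Proposition \ref{criterion}, $G(\alpha)$ is smooth of dimension
$\beta$ at every point. Hence, by (\ref{count}), $\Sigma_0$ contains a
dense open subset of $G(\alpha)$. For $\beta>0$ the variety $G^n_d$ is
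irreducible, and therefore so are $B_d$, its image $\Sigma_0$, and the
closure $G(\alpha)$ of $\Sigma_0$.

(5) If $\beta=0$, then $d=d_n$. So $G(\alpha)=\Sigma_0$, which is in
bijection with $B_d=G^n_d$. The number of points is given by Proposition
\ref{bn}.
\end{proof}

\begin{remark}
The Petri condition enters Proposition \ref{stable} only through
(\ref{key}). On an arbitrary smooth curve, define $d_r$ to be the least
degree of a line bundle with $r+1$ linearly independent sections. Then
(\ref{key}), and with it the proposition, holds for every $\alpha>0$
such that $(n-r)\alpha>rd-nd_r$ for $0<r<n$.
\end{remark}

\section{The stratification of $G_L$}\label{strat}

Put $S_t:=\bigcup_{i\ge t}\Sigma_i$. The next statement contains the five
assertions of \cite[Theorem 4.2]{bbn}. The argument is the one given
there, with the induction replaced by Lemma \ref{hecke}. It uses two more
general facts: the moduli space of $\alpha$-semistable systems is
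projective \cite{kn}, and $G(\alpha;n,d,k)$ carries a universal family
when $\gcd(n,d,k)=1$ \cite[Proposition A.8]{bgmmn}.

\begin{theorem}
Let $\beta\ge0$. For $t>\frac\beta{n+1}$, the set $S_t$ is empty. For
$0\le t\le\frac\beta{n+1}$, it is the closure of $\Sigma_t$ in $G_L$ and
is non-empty of pure dimension $\beta-t$. It is irreducible if
$t<\frac\beta{n+1}$.
\end{theorem}

\begin{proof}
By (\ref{dict}), $t>\frac\beta{n+1}$ means that $d-t<d_n$, and then
$S_t=\emptyset$ by Lemma \ref{circuit}. Otherwise let
$M:=G_L(n,d-t,n+1)$. This space is projective by Proposition
\ref{stable}, and carries a universal family. By Theorem \ref{main} and
Lemma \ref{hecke}, $H_t(M)$ is non-empty, smooth and projective of pure
dimension $\beta-t$, and it is irreducible if $t<\frac\beta{n+1}$.

A point $(E,V)$ lies in $S_t$ if and only if some subsheaf of colength
$t$ in $E$ contains $E'$. So $S_t$ is the image of $H_t(M)\to G_L$, and
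is closed. Consider the chains for which $(E_0,V)$ is generated and
$E_t/E_0$ is supported at $t$ distinct points. By Theorem \ref{main},
they form a dense open subset of $H_t(M)$, and this subset maps into
$\Sigma_t$. It does so with finite fibres: $E_0$ is recovered as $E_t'$,
the stable system $(E_0,V)$ has only scalar automorphisms, and $E_t/E_0$
has $t!$ composition series. Hence $\Sigma_t$ is dense in $S_t$, and each
component of $S_t$ has dimension $\beta-t$.
\end{proof}

\end{document}
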